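\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{On global solutions to the Navier--Stokes system with large Besov--Morrey initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an a priori estimate, weak-$*$ stability and global existence for suitable weak solutions of the three-dimensional Navier--Stokes equations with arbitrarily large data in the critical Besov--Morrey spaces $\dot N^{-1+2/q}_{3q/2,q,\infty}$, $2<q<\infty$. This extends the stability theorems known for $L^{3,\infty}$ and $\dot B^{-1+3/p}_{p,\infty}$ to data whose local energy diverges along a curve. Every vorticity measure of the Giga--Miyakawa class is admissible, with no smallness, smoothness or symmetry assumption. As a consequence, every solenoidal field in $L^{2,\infty}(\R^2)$ generates a global smooth planar flow.
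\end{abstract}

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{NS}
\partial_tv+v\cdot\nabla v-\Delta v=-\nabla\pi,\qquad \dv v=0,\qquad v(\cdot,0)=u_0
\end{equation}
in $Q_\infty$, where $Q_T=\R^3\times]0,T[$ and $u_0$ is a solenoidal tempered distribution. The heat semigroup is denoted by $S(t)$, and $V(\cdot,t)=S(t)u_0$.

We first describe the data. For $1\le p<\infty$ and $\rho\ge0$, set
$$[f]_{p,\rho}=\sup_{x_0\in\R^3,\ R>\rho}\Big(\frac1R\int_{B(x_0,R)}|f|^pdx\Big)^{1/p},\qquad [f]_{\infty,\rho}=\|f\|_{L_\infty},\qquad [f]_p=[f]_{p,0}.$$
Throughout the paper $2<q<\infty$, and $X_q$ is the space of tempered distributions with
$$\|u_0\|_{X_q}=\sup_{t>0}t^{\frac12-\frac1q}[S(t)u_0]_q<\infty.$$
This is the Besov--Morrey space $\dot N^{-1+2/q}_{3q/2,q,\infty}$ of Kozono and Yamazaki \cite{KY}, who solved \eqref{NS} for small data. Its norm is invariant under the scaling $u_0\mapsto\lambda u_0(\lambda\,\cdot)$. We write $u_0^{(k)}\stackrel*\rightharpoonup u_0$ in $X_q$ if the sequence is bounded in $X_q$ and converges as tempered distributions. The spaces $X_q$ increase with $q$ and contain the following fields (Proposition \ref{examples}):
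\begin{itemize}
\item[(a)] elements of $\dot B^{-1+3/q}_{q,\infty}(\R^3)$, if $q>3$;
\item[(b)] fields with $\alpha^2|\{x\in B(x_0,R):|u_0(x)|>\alpha\}|\le M^2R$ for all $x_0,R,\alpha$, in particular those with $[u_0]_2<\infty$ and those in $L^{3,\infty}$;
\item[(c)] Biot--Savart velocities of solenoidal measures $\omega_0$ such that
\begin{equation}\label{GM}
|\omega_0|(B(x_0,R))\le MR\qquad\mbox{for all }x_0\mbox{ and }R;
\end{equation}
\item[(d)] elements of $\dot B^{-1+2/q}_{q,\infty}(\R^2)\supset L^{2,\infty}(\R^2)$, viewed as independent of $x_3$.
\end{itemize}

Global weak solutions with large critical data that are stable under weak convergence of the data were developed by Seregin and \v Sver\'ak \cite{SS} for $L_3$, and by Barker and Seregin \cite[Theorem 1.3]{BS} for $L^{3,\infty}$, see also \cite{BSS}. Albritton and Barker \cite{AB} extended this theory to the class (a), and theirs is the result closest to ours. The proofs in \cite{BS,BSS,AB} rest on Calder\'on's splitting \cite{Cal} of the data into a finite energy part and a subcritical part. For existence in supercritical Besov and weighted spaces by the same method, see \cite{Pop,LR25}. The local energy solutions of Lemari\'e-Rieusset \cite{LR} and their weighted versions \cite{BKT,FL} need $u_0\in L_{2,\rm loc}$. On the torus, Cheskidov and Hou \cite{CH} have recently constructed global solutions for wide classes of infinite energy data. Our concern is with the whole space, and with a bound valid for all solutions of a class, which is what stability requires.

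Neither the splitting nor the local energy method covers (b), (c) or (d). Near a vortex filament, each dyadic scale carries the same energy per unit length. The local energy is therefore infinite, and it stays infinite after a subcritical field is subtracted. Giga and Miyakawa \cite{GM} treated \eqref{GM} for small $M$. Large filaments have been treated when the curve is smooth \cite{BGH} or symmetric \cite{GS,GH}. In the plane, large data are known to be admissible if the vorticity is a finite measure \cite{GMO}, if $u_0\in\dot B^{-1+2/q}_{q,r}$ with $r<\infty$ \cite{GP}, or if $u_0$ is minus one homogeneous and H\"older continuous away from the origin \cite{AGKR}, see also \cite{GLX}. The authors of \cite{AGKR} ask whether existence may fail for general data in $L^{2,\infty}(\R^2)$. We shall see that it does not.

Our notion of solution uses the scale invariant quantity
$$\cN_T(v)=\sup_{0<t<T}\ \sup_{x_0,\ R\ge\sqrt t}\ \frac1{Rt}\int_{B(x_0,R)}\min\big\{|\sqrt t\,v(x,t)|^2,\,|\sqrt t\,v(x,t)|^q\big\}dx.$$
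Suprema in time are always essential suprema. Clearly $\cN_\infty(V)\le\|u_0\|_{X_q}^q$.

\begin{definition}\label{def}
A field $v\in C([0,\infty[;\mathcal D'(\R^3))$ is a global weak $X_q$-solution with data $u_0=v(\cdot,0)\in X_q$ if
$$\cN_T(v)<\infty,\qquad \sup_{x_0}\int_\delta^T\!\!\int_{B(x_0,1)}|\nabla v|^2dxdt<\infty\qquad(0<\delta<T<\infty),$$
and if, for some $\pi\in L_{3/2,\rm loc}(Q_\infty)$, the equations \eqref{NS} and the local energy inequality
\begin{equation}\label{LEI}
\partial_t|v|^2-\Delta|v|^2+2|\nabla v|^2+\dv\big((|v|^2+2\pi)v\big)\le0
\end{equation}
hold in $\mathcal D'(Q_\infty)$.
\end{definition}

\begin{remark}\label{old}
A global weak $L^{3,\infty}$-solution satisfies $\|v(t)-V(t)\|_{L_2}^2\le C\sqrt t$ by \cite[Lemma 3.4]{BS}. It is therefore a global weak $X_q$-solution for every $q$. The same argument, with a Picard iterate in place of $V$, applies to the unforced solutions of \cite{AB} with data in (a).
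\end{remark}

Our main result is as follows.

\begin{theorem}\label{main}
Let $2<q<\infty$.

(i) Every global weak $X_q$-solution with $\|u_0\|_{X_q}\le M$ satisfies $\cN_\infty(v)\le C(q,M)$.

(ii) Suppose that $u_0^{(k)}\stackrel*\rightharpoonup u_0$ in $X_q$, and let $v^{(k)}$ be any global weak $X_q$-solutions with data $u_0^{(k)}$. Then a subsequence converges in $L_{3,\rm loc}(Q_\infty)$ to a global weak $X_q$-solution with data $u_0$.
\end{theorem}

\begin{cor}\label{exist}
Every solenoidal $u_0\in X_q$ generates a global weak $X_q$-solution. If $u_0$ is minus one homogeneous, the solution can be chosen self-similar.
\end{cor}

Thus a vortex filament of any circulation generates a global solution, provided only that its length in each ball is at most a fixed multiple of the radius. A filament made of two half-lines meeting at a corner generates a self-similar one.

The space $X_q$ in Theorem \ref{main}(ii) cannot be replaced by $BMO^{-1}$. Indeed, Palasek \cite[Theorem 1.1]{Pal} has found smooth periodic solutions, with data bounded in $BMO^{-1}$, that form an unbounded set in $\mathcal D'(Q_\infty)$. We make no claim about the spaces in between.

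The next statement shows that Definition \ref{def} adds no solutions where a theory already exists. In particular, Theorem \ref{main} contains \cite[Theorem 1.3]{BS}.

\begin{theorem}\label{unique}
(i) If $u_0\in L^{3,\infty}$, the global weak $X_q$-solutions are exactly the global weak $L^{3,\infty}$-solutions of \cite{BS}.

(ii) There is $\eps_0(q)>0$ such that the global weak $X_q$-solution is unique if $\|u_0\|_{X_q}\le\eps_0$.
\end{theorem}

Finally, we answer the question from \cite{AGKR}.

\begin{theorem}\label{plane}
Let $u_0\in\dot B^{-1+2/q}_{q,\infty}(\R^2)$ be solenoidal, with norm at most $M$. The two-dimensional Navier--Stokes system has a solution that is smooth for $t>0$, tends to $u_0$ in the sense of distributions as $t\to0$, and satisfies
$$t^{\frac12}\|v(t)\|_{L_\infty(\R^2)}+t^{\frac12-\frac1q}\|v(t)\|_{L_q(\R^2)}\le C(q,M)\qquad(t>0).$$
In particular, this applies to every solenoidal $u_0\in L^{2,\infty}(\R^2)$.
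\end{theorem}

Let us outline the proof of Theorem \ref{main}(i). We write $v=u+A+z$, where $A$ is the heat flow of the large part of the data and $z$ comes from the small part. The energy of $A$ diverges as $t\to0$, so we work with the difference of the energies of $u+A$ and $A$. This difference gains a bounded amount per unit length in each dyadic time interval. We show that, once the energy of $u$ is large, more than this amount is dissipated. The dissipation that we obtain is sublinear in the energy, so it cannot absorb the usual Gronwall term produced by $z$. For this reason we let the flow of $u$ carry the wave packets of $z$. The Gronwall term then becomes a commutator, which the dissipation does control.

Several tools are borrowed. The truncation of Littlewood--Paley blocks and the stepwise gain of integrability follow \cite{AB}, and the local energy estimates follow \cite{LR}. The lower bound on the dissipation is a localised form of Schonbek's Fourier splitting \cite{Sch}. The commutator estimate is of the type in \cite{DL,CET}, and transport of oscillations by a mollified velocity is familiar from convex integration \cite{BDIS}.

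\section{Preliminaries}

The norms $[\cdot]_{p,\rho}$ obey H\"older's inequality. They are translation invariant, so that $[k*f]_{p,\rho}\le\|k\|_{L_1}[f]_{p,\rho}$. For $0<r\le\rho$ we have
\begin{equation}\label{scales}
[f]_{p,\rho}\le[f]_{p,r}\le(\rho/r)^{1/p}[f]_{p,\rho},
\end{equation}
and, by Jensen's inequality and summation over dyadic annuli,
\begin{equation}\label{bern}
\|k*f\|_{L_\infty}\le C(\rho/r^3)^{1/p}[f]_{p,\rho}\qquad\mbox{if }|k(x)|\le r(r+|x|)^{-4}.
\end{equation}

\begin{pro}\label{examples}
The fields listed in (a)--(d) belong to $X_q$.
\end{pro}
\begin{proof}
In case (a), use $\|V(t)\|_{L_q}\le Ct^{-\frac12+\frac3{2q}}$ for $R\ge\sqrt t$, and $|V|\le Ct^{-1/2}$ for $R\le\sqrt t$.

In case (b), cut $u_0$ at height $M/\sqrt t$. The lower part $f$ satisfies $[f]_q^q\le CM^qt^{1-q/2}$. The upper part $g$ satisfies $[g]_1\le2M\sqrt t$. Hence $|S(t)g|\le CM/\sqrt t$ by \eqref{bern}, and $[S(t)g]_q^q\le CM^qt^{1-q/2}$.

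In case (c), $|V(t)|\le C(|\cdot|+\sqrt t)^{-2}*|\omega_0|\le C\sum_rg_r$, where $g_r(x)=r^{-2}|\omega_0|(B(x,r))$ and $r=2^n\sqrt t$, $n\ge0$. Since $g_r\le M/r$ and $[g_r]_1\le CMr$, we have $[g_r]_q\le CMr^{-1+2/q}$, and we sum over $r$.

In case (d), note that $[f]_{q,\rho}^q=2\|f\|^q_{L_q(\R^2)}$ if $f$ does not depend on $x_3$.
\end{proof}

Let $\Delta_j$, $j\in\mathbb Z$, be Littlewood--Paley operators with $\sum_j\Delta_j^2=I$. Let $\PP$ be the Leray projector, and let $G_j(t)$ be the matrix kernel of $S(t)\PP\Delta_j$. Then
\begin{equation}\label{G}
|\nabla^kG_j(x,t)|\le C_k2^{j(3+k)}e^{-c4^jt}(1+2^j|x|)^{-10}.
\end{equation}
Writing $\Delta_j=(\Delta_je^{-4^{-j}\Delta})S(4^{-j})$ and using \eqref{bern}, we get
\begin{equation}\label{LP}
[\Delta_ju_0]_q\le C2^{j(1-2/q)}\|u_0\|_{X_q},\qquad\|\Delta_ju_0\|_{L_\infty}\le C2^j\|u_0\|_{X_q},
\end{equation}
and $V(t)=\sum_jG_j(t)*\Delta_ju_0$ for solenoidal $u_0$. Conversely, \eqref{G} gives
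\begin{equation}\label{synth}
\Big[\sum_jG_j(t)*a_j\Big]_p\le C_p\,t^{-\frac12+\frac1p}\sup_j2^{-j(1-2/p)}[a_j]_p\qquad(2<p\le\infty).
\end{equation}

For functions on $Q_T$ and $\Lambda\ge1$, put
$$\la f\ra_{p,\Lambda}=\sup_{0<t<T}t^{\frac12-\frac1p}[f(t)]_{p,\Lambda\sqrt t},\qquad\la f\ra_p=\la f\ra_{p,1}.$$
Thus $\la f\ra_p^p$ is the supremum of $(Rt)^{-1}\int_{B(x_0,R)}|\sqrt tf|^p$ over $R\ge\sqrt t$. H\"older's inequality reads $\la\sqrt tfg\ra_{r,\Lambda}\le\la f\ra_{p_1,\Lambda}\la g\ra_{p_2,\Lambda}$ with $1/r=1/p_1+1/p_2$. Let $f^\sharp=f1_{\{\sqrt t|f|>1\}}$ and $f^\flat=f-f^\sharp$. Pointwise comparison of the integrands shows that
\begin{gather}
\cN_T(f+g)\le2^q(\cN_T(f)+\cN_T(g)),\qquad\cN_T(f)\le\min\{\la f\ra_2^2,\la f\ra_q^q\},\label{N1}\\
\la f^\sharp\ra_p^p\le\cN_T(f)\quad(1\le p\le2),\qquad\la f^\flat\ra_p^p\le\cN_T(f)\quad(q\le p<\infty),\label{N2}\\
\la\min\{|f|,t^{-1/2}\}\ra_r^r\le\la f\ra_p^p\quad(p\le r<\infty).\label{N3}
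\end{gather}

We use the convention $(\dv F)_i=\partial_kF_{ik}$, and set $\cL F(t)=\int_0^tS(t-s)\PP\dv F(s)\,ds$.

\begin{lemma}\label{duhamel}
For $1\le p<\infty$, $1\le\ell\le\Lambda$ and $0<t<T$,
\begin{gather}
\la\cL F\ra_p\le C_p\la\sqrt tF\ra_p,\label{L}\\
[S(\ell^2t)\cL F(t)]_{2,\Lambda\sqrt t}^2\le C\min\big\{\Lambda\ell^{-5}\la\sqrt tF\ra_{1,\Lambda}^2,\ \ell^{-2}\la\sqrt tF\ra_{2,\Lambda}^2\big\}.\label{low}
\end{gather}
\end{lemma}
\begin{proof}
The kernel of $S(\tau)\PP\dv$ is bounded by $C(|x|+\sqrt\tau)^{-4}$, so its $L_1$-norm is at most $C\tau^{-1/2}$. Together with $\int_0^t(t-s)^{-1/2}s^{-1+1/p}ds=C_pt^{-1/2+1/p}$, this gives \eqref{L}. In \eqref{low} we have $\tau\ge r^2$ with $r=\ell\sqrt t$, and the second bound follows in the same way. For the first, let $\la\sqrt tF\ra_{1,\Lambda}=1$, $\rho=\Lambda\sqrt t$ and $g=S(r^2)\cL F(t)$. Then $[g]_{1,\rho}\le Ct/r$, and $\|g\|_{L_\infty}\le Ct\rho/r^4$ by \eqref{bern}. The product of these two bounds is $C\Lambda\ell^{-5}$.
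\end{proof}

Energy will be measured with the weights
$$\phi(x)=\Big(1+\frac{|x-x_0|^2}{R^2}\Big)^{-2},\qquad\|f\|_\phi^2=\frac1R\int\phi|f|^2dx.$$
We have $R|\nabla\phi|+R^2|\Delta\phi|\le C\phi$ and $R^{-1}\int\phi|f|^p\le C[f]_{p,R}^p$. Moreover,
\begin{equation}\label{shift}
\|f(\cdot+h)\|_\phi\le C(1+|h|/R)^2\|f\|_\phi,
\end{equation}
and consequently
\begin{equation}\label{poinc}
\|S(r^2)f\|_\phi\le C\|f\|_\phi,\qquad\|f-S(r^2)f\|_\phi\le Cr\|\nabla f\|_\phi\qquad(0<r\le R).
\end{equation}
To control the pressure we use
\begin{equation}\label{e}
e_R(f):=\sup_{x_0}R^2\int\frac{|f(x)|^2dx}{(R+|x-x_0|)^3}\le C_pR^{2-4/p}[f]_{p,R}^2\qquad(2\le p<\infty).
\end{equation}
Let $\Pi F=(-\Delta)^{-1}\partial_i\partial_kF_{ik}$. In all our applications this singular integral converges absolutely at infinity.

\begin{lemma}\label{flux}
For $1<p<\infty$ and $\eta>0$,
\begin{align*}
R^{-1}\int\phi|\Pi F|^p&\le C_p[F]_{p,R}^p,\\
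R^{-2}\int\phi|\Pi(f\otimes f)|^{3/2}&\le CR^{-2}\int\phi|f|^3+CR^{-2}e_R(f)^{3/2},\\
R^{-2}\int\phi|f|^3&\le\eta\|\nabla f\|_\phi^2+C_\eta R^{-2}\big(e_R(f)^{3/2}+e_R(f)^3\big).
\end{align*}
\end{lemma}
\begin{proof}
Tile $\R^3$ by cubes $I$ of side $R$. The weight is comparable to a constant $\phi_I$ on the tripled cube $3I$, and $\sum_I\phi_I\le C$. We apply the Calder\'on--Zygmund inequality to $F1_{3I}$. The rest of $F$ contributes at most $CR^{-2/p}[F]_{p,R}$ to $|\Pi F|$ on $I$, and at most $CR^{-2}e_R(f)$ if $F=f\otimes f$. This proves the first two estimates. The third follows from Young's inequality, the bound $\int_I|f|^2\le CRe_R(f)$, and
$$\int_I|f|^3\le C\|f\|_{L_2(I)}^{3/2}\|\nabla f\|_{L_2(I)}^{3/2}+CR^{-3/2}\|f\|_{L_2(I)}^3.\qedhere$$
\end{proof}

\begin{lemma}\label{mild}
A global weak $X_q$-solution satisfies $v=V-\cL(v\otimes v)$, and one may take $\pi=\Pi(v\otimes v)$.
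\end{lemma}
\begin{proof}
By \eqref{N2} and \eqref{e},
\begin{equation}\label{ev}
e_R(v(t))\le C(1+\cN_T(v))(R^2/t)^{1-2/q}\qquad(t<T,\ R\ge\sqrt t),
\end{equation}
which is integrable at $t=0$. So the weak formulation, including the initial condition, extends to test fields that are curls of Schwartz fields. Testing with $S(t-s)\PP\Delta_j\varphi$ shows that every $\Delta_j$ annihilates $(v-V+\cL(v\otimes v))(t)$. This function is therefore a polynomial. Its averages over large balls tend to zero, as we see from \eqref{L} applied to $v^\sharp\otimes v^\sharp$ with $p=1$ and to $v^\flat\otimes v^\flat$ with $p=q/2$. Hence it vanishes. It follows that $\nabla\pi=\nabla\Pi(v\otimes v)$, and adding a function of time to $\pi$ does not affect \eqref{LEI}.
\end{proof}

From now on $\pi=\Pi(v\otimes v)$.

\begin{lemma}\label{energy}
Let $v$ be a global weak $X_q$-solution, and let
$$\partial_tz-\Delta z+\dv H+\nabla\pi_z=0,\qquad\dv z=0\qquad\mbox{in }Q_T.$$
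Assume that $z$, $H$ and $\sup_{x_0}\|\pi_z(t)\|_{L_3(B(x_0,1))}$ are bounded for $\delta<t<T$, for each $\delta>0$. Then $w=v-z$ satisfies, in $\mathcal D'(]0,T[)$,
\begin{equation}\label{en}
\frac d{dt}\|w\|_\phi^2+2\|\nabla w\|_\phi^2\le J_1+J_2,
\end{equation}
where
$$J_1=\frac1R\int\Big(|w|^2\Delta\phi+\big(|w|^2v+2(\pi-\pi_z)w\big)\cdot\nabla\phi\Big),\qquad J_2=\frac2R\int(z\otimes v-H):\nabla(\phi w).$$
\end{lemma}
\begin{proof}
Interior estimates for the heat equation give $\nabla z\in L_{3,\rm loc}$, uniformly with respect to spatial translations. Locally, $\partial_tv\in L_{3/2}(W^{-1}_{3/2})$ and $\partial_tz\in L_3(W^{-1}_3)$. Mollification therefore justifies the product rule for $\partial_t(v\cdot z)$ and $\partial_t|z|^2$. Combining these two identities with \eqref{LEI}, we find
$$\partial_t|w|^2-\Delta|w|^2+2|\nabla w|^2+\dv\big(|w|^2v+2(\pi-\pi_z)w\big)\le-2w\cdot\dv(z\otimes v-H).$$
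In the weak form of this inequality, all densities are uniformly locally integrable away from $t=0$. Since $\phi\in L_1$, we may use $\phi$ as a test function.
\end{proof}

\section{Existence of global weak $X_q$-solutions}

\subsection{A priori estimates}

Let $v$ be a global weak $X_q$-solution with $\|u_0\|_{X_q}\le M$. Fix $T<\infty$ and set
$$N=\cN_T(v),\qquad Z=N^{1/80},\qquad\eps=Z^{-1/q}.$$
In this subsection constants depend only on $q$ and $M$, and we assume that $N\ge N_0(q,M)$ with $N_0$ sufficiently large. Our aim is the inequality $N\le CN^{1/2}$.

Decompose
$$\Delta_ju_0=a_j+\zeta_j,\qquad a_j=1_{\{|\Delta_ju_0|>\eps2^j\}}\Delta_ju_0,\qquad A(t)=\sum_jG_j(t)*a_j.$$
The field $A$ is solenoidal and solves the heat equation. By \eqref{LP}, $[a_j]_2^2\le C\eps^{2-q}\le CZ$, and hence $[a_j]_p^p\le C_pZ2^{j(p-2)}$ for $p\ge2$. From \eqref{G} and \eqref{synth} we obtain
\begin{equation}\label{A}
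\la A\ra_q+\la A\ra_\infty\le C,\qquad\la A\ra_p^p\le C_pZ\quad(2<p<\infty),\qquad[\nabla A(t)]_2^2\le CZ/t.
\end{equation}

The evolution of the small parts $\zeta_j$ is defined by a fixed point argument. Let $z$ be a continuous solenoidal field on $Q_T$ with $\la z\ra_\infty\le1$, and put
$$u=v-A-z,\qquad b(t)=S(t)u(t).$$
By \eqref{bern} and \eqref{N2}, $\sqrt t|b|+t|\nabla b|\le C_0N^{1/2}$. Set $\lambda=2C_0N^{1/2}$, where we take $C_0\ge1$. Let $\chi_j(t)$ be the indicator function of $\{4^jt>e^{-N}\}$. The solenoidal field $\chi_jb$ is uniformly Lipschitz in $x$. Its flow $\Phi_j(t,s)$, $0\le s\le t$, preserves measure and moves points by at most $\lambda\sqrt t$. Define
$$f_j(0)=\zeta_j,\qquad f_j(s)=-\Delta_j\dv(z\otimes z)(s)\quad(s>0),\qquad f_j(t,s)=f_j(s)\circ\Phi_j(t,s)^{-1}.$$
With $d\nu=\delta_0+ds$, and for any vector field $h$, let
\begin{align*}
z_j(t)&=\int_{[0,t[}G_j(t-s)*f_j(t,s)\,d\nu(s),\\
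\Gamma_j[h](t)&=\chi_j(t)\int_{[0,t[}G_j(t-s)*\big(f_j(t,s)\otimes h(t)\big)\,d\nu(s),\qquad\Gamma[h]=\sum_j\Gamma_j[h],\\
\mu_{j,p}(t)&=\int_{[0,t[}e^{-c4^j(t-s)}[f_j(s)]_{p,\lambda\sqrt s}\,d\nu(s).
\end{align*}
The bound on the displacement gives $[f_j(t,s)]_{p,\lambda\sqrt t}\le2[f_j(s)]_{p,\lambda\sqrt s}$. Therefore
\begin{equation}\label{zj}
[z_j(t)]_{p,\lambda\sqrt t}\le C\mu_{j,p}(t),\qquad[\Gamma_j[h](t)]_{p,\rho}\le C\mu_{j,\infty}(t)[h(t)]_{p,\rho}.
\end{equation}
Since $f_j(\cdot,s)$ solves the transport equation with velocity $\chi_jb$,
\begin{equation}\label{zjeq}
\partial_tz_j-\Delta z_j=-\PP\Delta_j^2\dv(z\otimes z)-\dv\Gamma_j[b].
\end{equation}
The last term is solenoidal, because $G_j$ contains $\PP$.

\begin{lemma}\label{fixed}
One can choose $z$ so that $z=\sum_jz_j$ and
\begin{gather}
\la z\ra_\infty\le\sqrt\eps,\qquad\la z\ra_q^q\le CN^{1/2},\label{z}\\
\mu_{j,\infty}(t)\le C\eps\log N\,\frac{2^j}{1+4^jt},\label{mu}\\
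\la\sqrt t\,\Gamma[h]\ra_{p,\Lambda}\le C\la h\ra_{p,\Lambda},\qquad\la\sqrt t\,\Gamma[h]\ra_r\le CN\la h\ra_p.\label{Gamma}
\end{gather}
Here $p\ge1$, and $1/r=1/p+1/q\le1$ in the last estimate.
\end{lemma}
\begin{proof}
Let $\mathcal Z$ be the set of continuous solenoidal fields with $\la z\ra_\infty\le\sqrt\eps$ and $\la z\ra_{q,\lambda}\le C_1$. It is convex, and closed under locally uniform convergence in $Q_T$.

Let $z\in\mathcal Z$. Then $[f_j(s)]_{q,\lambda\sqrt s}\le C2^j\sqrt\eps\,C_1s^{-1+1/q}$ for $s>0$. Using \eqref{LP} and $\sum_j2^je^{-c4^j\tau}\le C\tau^{-1/2}$, we get
\begin{equation}\label{muq}
\sum_j\mu_{j,q}(t)\le C(1+\sqrt\eps\,C_1)t^{-\frac12+\frac1q}.
\end{equation}
So $\la\sum_jz_j\ra_{q,\lambda}\le C_1$ if we choose first $C_1$ and then $N_0$ large.

Next, $|\zeta_j|\le\eps2^j$ and $|f_j(s)|\le C\eps2^j/s$ for $s>0$. If $4^js\le N^{-q}$, then $\lambda\sqrt s\le2^{-j}$, and \eqref{bern} also gives $|f_j(s)|\le C2^js^{-1}(4^js)^{1/q}$. Hence
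$$\int_0^{4^{-j}}\|f_j(s)\|_{L_\infty}ds\le C2^j(N^{-1}+\eps\log N)\le C2^j\eps\log N,$$
where $f_j(s)=0$ for $s\ge T$. For $t>4^{-j}$ we have $\int_{4^{-j}}^te^{-c4^j(t-s)}s^{-1}ds\le C(4^jt)^{-1}$. This proves \eqref{mu}, and so $\la\sum_jz_j\ra_\infty\le C\eps\log N\le\sqrt\eps$. Thus $z\mapsto\sum_jz_j$ maps $\mathcal Z$ into itself.

For $t\ge\delta>0$ the series converges uniformly by \eqref{mu}, and each $z_j$ is Lipschitz in $(x,t)$ by \eqref{G} and \eqref{zjeq}. Both statements are uniform in $z\in\mathcal Z$, so the image of $\mathcal Z$ is relatively compact. If $z^{(n)}\to z$ in $\mathcal Z$, the corresponding fields $b$ and $f_j(s)$ converge locally uniformly. So do the flows and their inverses, by Gronwall's lemma. Dominated convergence now shows that the map is continuous. The Schauder--Tychonoff theorem provides a fixed point.

The second bound in \eqref{z} follows from \eqref{scales}. The first bound in \eqref{Gamma} follows from \eqref{zj} and \eqref{mu}. The second follows from H\"older's inequality, \eqref{muq} and \eqref{scales}, the last of which costs a factor $\lambda^{1/q}\le CN$.
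\end{proof}

We fix this $z$ and the corresponding $u$ and $b$. Summing \eqref{zjeq}, we see that Lemma \ref{energy} applies with
\begin{equation}\label{H}
H=z\otimes z+\Gamma[b],\qquad\pi_z=\Pi(z\otimes z).
\end{equation}
Summing the Duhamel formulae for the $z_j$ gives $z=V-A-\cL H$. Hence, by Lemma \ref{mild},
\begin{equation}\label{u}
u=-\cL\big(u\otimes u+u\otimes U+U\otimes u-\Gamma[b]+F_0\big),
\end{equation}
where $U=A+z$ and $F_0=A\otimes A+A\otimes z+z\otimes A$. By \eqref{z} and \eqref{N3}, $\la z\ra_{80+q}\le CZ^{1/2}$. With \eqref{A} and H\"older's inequality, this gives
\begin{equation}\label{F0}
\la\sqrt t\,z\otimes A\ra_2+\la\sqrt tF_0\ra_2\le CZ.
\end{equation}

We first obtain a crude bound on $u$. Define $p_0\in]1,2[$ by $1/p_0=1/2+1/(2q)$.

\begin{lemma}\label{crude}
There is $m=m(q)\ge1$ such that $\la u\ra_2+\la u\ra_{p_0}\le N^m$.
\end{lemma}
\begin{proof}
By \eqref{N1}, \eqref{A} and \eqref{z}, $\cN_T(u)\le CN$. Write the tensor in \eqref{u} as $F^\sharp+F^\flat+F_0$, where
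$$F^\sharp=u^\sharp\otimes u^\sharp+u^\sharp\otimes U+U\otimes u^\sharp-\Gamma[S(t)u^\sharp]$$
and $F^\flat$ is the same expression in $u^\flat$. Let $r\ge p_0$ and $1/r=1/p+1/q$. From \eqref{N2}, \eqref{A}, \eqref{z} and \eqref{Gamma},
$$\la\sqrt tF^\sharp\ra_1\le CN,\qquad\la\sqrt tF_0\ra_{p_0}\le CN,\qquad\la\sqrt tF^\flat\ra_r\le CN\la u^\flat\ra_p.$$
For $F_0$ we measured one factor $A$ with the exponent $2q/(q-1)>2$ and the other factor with the exponent $q$. Now $|u^\flat|$ is at most the sum of $\min\{|\cL F|,t^{-1/2}\}$ over $F=F^\sharp,F^\flat,F_0$. By \eqref{L} and \eqref{N3},
$$\la u^\flat\ra_r\le CN(1+\la u^\flat\ra_p).$$
Start from the exponent $p\in[q,\infty[$ for which $q(1/p_0-1/p)$ is an integer. For it, $\la u^\flat\ra_p\le CN$ by \eqref{N2}. After at most $q$ steps we reach $r=p_0$. It remains to use \eqref{N3} for $\la u^\flat\ra_2$ and \eqref{N2} for $u^\sharp$.
\end{proof}

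The next lemma is the main step. Put $K_\Lambda=\la u\ra_{2,\Lambda}^2$.

\begin{lemma}\label{key}
If $1\le\Lambda\le N^{3m}$ and $K_\Lambda\le\Lambda^{9/10}$, then $K_\Lambda\le C_2Z^2\Lambda^{4/5}$.
\end{lemma}
\begin{proof}
Fix $x_0$ and $R$, and consider times $t<T$ with $\Lambda\sqrt t\le R$. Set
$$w=v-z=u+A,\qquad Y(t)=\|w\|_\phi^2-\|A\|_\phi^2,\qquad D(t)=\|\nabla u\|_\phi.$$
By H\"older's inequality, $\|A\|_\phi^2\le CR[A]_4^2$. Since $K_\Lambda\le\Lambda\le R/\sqrt t$, \eqref{A} gives
\begin{equation}\label{w}
\|w\|_\phi^2+\|A\|_\phi^2\le CZR/\sqrt t,\qquad\|\nabla A\|_\phi^2\le CZ/t.
\end{equation}
Let $E=u\otimes U+U\otimes u+F_0$. By \eqref{Gamma} and \eqref{F0},
\begin{equation}\label{E}
\la\sqrt tE\ra_{2,\Lambda}^2+\la\sqrt t\,\Gamma[b]\ra_{2,\Lambda}^2\le C(K_\Lambda+Z^2).
\end{equation}

\emph{Step I. $Y$ is close to the energy of $u$.} Let $\theta=1/(160m)$ and $1/p=(1-\theta)/2+\theta/p_0$. The conjugate exponent $p'$ exceeds $2$. Interpolation and Lemma \ref{crude} give $\la u\ra_{p,\Lambda}\le\Lambda^{1/2}N^{m\theta}=(\Lambda Z)^{1/2}$. Hence
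\begin{equation}\label{cross}
\big|Y-\|u\|_\phi^2\big|\le\frac2R\int\phi|u||A|\le C\la u\ra_{p,\Lambda}\la A\ra_{p'}\le CZ\Lambda^{1/2}.
\end{equation}
In particular, $Y$ stays bounded as $t\to0$.

\emph{Step II. The dissipation controls $Y$.} Take $\ell=\Lambda^{2/5}$. In \eqref{u}, apply the first bound in \eqref{low} to $u\otimes u$ and the second to $E-\Gamma[b]$. This gives
$$\|S(\ell^2t)u(t)\|_\phi^2\le C\Lambda\ell^{-5}K_\Lambda^2+C\ell^{-2}(K_\Lambda+Z^2)\le CZ^2\Lambda^{4/5}.$$
By \eqref{poinc} with $r=\ell\sqrt t$ and by \eqref{cross},
\begin{equation}\label{coercive}
Y\le C\Lambda^{4/5}(tD^2+Z^2).
\end{equation}

\emph{Step III. The term $J_1$.} We use \eqref{en} with the choice \eqref{H}, so that $\pi-\pi_z=\Pi(u\otimes u)+\Pi E$. Since $|A|+|z|\le Ct^{-1/2}$, we have $|w|^2|v|\le C|u|^3+Ct^{-1/2}|w|^2$. Therefore
$$J_1\le\frac{C\|w\|_\phi^2}{R\sqrt t}+\frac CR\|\Pi E\|_\phi\|w\|_\phi+\frac C{R^2}\int\phi|A|^3+\frac C{R^2}\int\phi\big(|u|^3+|\Pi(u\otimes u)|^{3/2}\big).$$
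Lemma \ref{flux} and \eqref{E} give $\|\Pi E\|_\phi^2\le CZ^2Rt^{-3/2}$. So the first three terms are at most $CZ^2/t$, by \eqref{w} and \eqref{A}. To the last term we apply Lemma \ref{flux} with $e_R(u)\le C\Lambda^{9/10}$. Thus
\begin{equation}\label{J1}
J_1\le\tfrac14D^2+CZ^2/t+C\Lambda^{27/10}R^{-2}.
\end{equation}

\emph{Step IV. The term $J_2$.} Let $\Psi=\phi w$ and $W=|\nabla\Psi|/\phi$. By \eqref{w}, $\|W\|_\phi\le D+CZ/\sqrt t$. We decompose
$$z\otimes v-H=z\otimes A+z\otimes(u-b)+\sum_jT_j,\qquad T_j=z_j\otimes b-\Gamma_j[b].$$
By \eqref{F0}, \eqref{z} and \eqref{poinc},
$$\|z\otimes A\|_\phi\le CZ/\sqrt t,\qquad\|z\otimes(u-b)\|_\phi\le C\sqrt\eps\,D.$$
For the low frequencies, \eqref{zj} and \eqref{mu} give
$$\sum_{2^{-j}>\Lambda\sqrt t}\|T_j\|_\phi\le CK_\Lambda^{1/2}\sum_{2^{-j}>\Lambda\sqrt t}2^j\le C/\sqrt t.$$
These three parts contribute at most $C(\sqrt\eps D+Z/\sqrt t)\|W\|_\phi$ to $J_2$.

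Now let $2^{-j}\le\Lambda\sqrt t$. Then $2^{-j}\le R$, and $\chi_j(t)=1$ because $4^jt\ge N^{-6m}>e^{-N}$. Fix $s$ and abbreviate $G=G_j(t-s)$, $f=f_j(t,s)$. Integration by parts gives
\begin{align*}
I&:=\int\big((G*f)\otimes b-G*(f\otimes b)\big):\nabla\Psi\,dx\\
&=\iint\Psi(x)\cdot\big((b(y)-b(x))\cdot\nabla G(x-y)\big)f(y)\,dxdy.
\end{align*}
Since $\dv b=0$, we have $\int(b(y)-b(x))\cdot\nabla G(x-y)\,dx=0$ for every $y$. So $\Psi(x)$ may be replaced by $\Psi(x)-\Psi(y)$; the integrals converge absolutely because $\Psi\in L_1$ and $b,f$ are bounded. Writing both differences as integrals of gradients, and using \eqref{shift} and $\|\nabla b\|_\phi\le CD$, we get
$$\frac1R\int|\Psi(y+h)-\Psi(y)|\,|b(y+h)-b(y)|\,dy\le C|h|^2(1+2^j|h|)^2\|W\|_\phi D.$$
Integration against $|\nabla G(h)|$, with \eqref{G}, yields
$$R^{-1}|I|\le C2^{-j}e^{-c4^j(t-s)}\|f_j(s)\|_{L_\infty}\|W\|_\phi D.$$
We integrate with respect to $d\nu(s)$ and sum over $j$. By \eqref{mu},
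$$\sum_{2^{-j}\le\Lambda\sqrt t}2^{-j}\mu_{j,\infty}(t)\le C\eps\log N\,(1+\log\Lambda)\le C\eps\log^2N\le\sqrt\eps.$$
Altogether,
\begin{equation}\label{J2}
J_2\le C(\sqrt\eps D+Z/\sqrt t)\|W\|_\phi\le\tfrac14D^2+CZ^2/t.
\end{equation}

\emph{Step V. Conclusion.} By \eqref{w} and the heat equation for $A$, we have $2\|\nabla w\|_\phi^2\ge D^2-CZ/t$ and $\frac d{dt}\|A\|_\phi^2\ge-CZ/t$. So \eqref{en}, \eqref{J1} and \eqref{J2} give
$$Y'+\tfrac12D^2\le CZ^2/t+C\Lambda^{27/10}R^{-2}.$$
By \eqref{coercive}, we may replace $\frac12D^2$ by $\gamma Y/t$, where $\gamma=c\Lambda^{-4/5}$. Multiply by $t^\gamma$ and integrate from $0$. There is no initial term, since $Y$ is bounded. For almost every $t$ under consideration,
$$Y(t)\le CZ^2\gamma^{-1}+C\Lambda^{27/10}tR^{-2}\le CZ^2\Lambda^{4/5}+C\Lambda^{7/10}.$$
By \eqref{cross}, $\|u(t)\|_\phi^2\le CZ^2\Lambda^{4/5}$. Since $\phi\ge1/4$ on $B(x_0,R)$, the lemma follows by letting $(x_0,R)$ run through a countable dense set.
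\end{proof}

\subsection{Stability and existence}

\noindent{\bf Proof of Theorem \ref{main}(i).}
Suppose that $N=\cN_T(v)\ge N_0$. We may assume $C_2\ge1$. Put $\Lambda_0=(4C_2Z^2)^{10}=CN^{1/4}$. By Lemma \ref{crude}, the inequality $K_\Lambda\le\Lambda^{9/10}$ holds for $\Lambda=N^{3m}$. If it holds for some $\Lambda\in[\Lambda_0,N^{3m}]$, then \eqref{scales} and Lemma \ref{key} give
$$K_{\Lambda/2}\le2K_\Lambda\le2C_2Z^2\Lambda^{4/5}\le\tfrac12\Lambda^{9/10}\le(\Lambda/2)^{9/10}.$$
So it holds for some $\Lambda\in[1,\Lambda_0]$, and $\la u\ra_2^2\le\Lambda K_\Lambda\le\Lambda_0^2=CN^{1/2}$. By \eqref{N1}, \eqref{A} and \eqref{z},
$$N\le C\big(\la u\ra_2^2+\la A\ra_q^q+\la z\ra_q^q\big)\le CN^{1/2}.$$
As $N$ is finite, $N\le C(q,M)$. The constant does not depend on $T$. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}(ii).}
By part (i), $\cN_\infty(v^{(k)})\le C$. Fix $0<\delta<T$ and $R=\sqrt T$. By \eqref{ev}, $e_R(v^{(k)}(t))$ is bounded on $]\delta,T[$. Lemma \ref{energy} with $z=0$ and Lemma \ref{flux} give
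$$\sup_{\delta<t<T}\|v^{(k)}\|_\phi^2+\int_\delta^T\Big(\|\nabla v^{(k)}\|_\phi^2+\int\phi|\pi^{(k)}|^{3/2}dx\Big)dt\le C(\delta,T),$$
uniformly in $k$ and $x_0$. So $v^{(k)}$ is locally bounded in $L_{10/3}$, and $\partial_tv^{(k)}$ in $L_{3/2}(W^{-1}_{3/2})$. By the Aubin--Lions and Arzel\`a--Ascoli theorems, a subsequence converges to some $v$ in $L_{3,\rm loc}(Q_\infty)$, and in $\mathcal D'(\R^3)$ locally uniformly in $t>0$. The gradients converge weakly in $L_{2,\rm loc}$. The bounds required in Definition \ref{def} pass to the limit by lower semicontinuity.

For large $r$, the region $|y|>r$ contributes at most $C(\delta)r^{-4/q}$ to $|\pi^{(k)}|$ on $B(0,r/2)\times]\delta,T[$, by \eqref{ev}. Applying the Calder\'on--Zygmund inequality to the region $|y|\le r$, we conclude that
\begin{equation}\label{pconv}
\pi^{(k)}\to\Pi(v\otimes v)\qquad\mbox{in }L_{3/2,\rm loc}(Q_\infty).
\end{equation}
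Hence the equations and \eqref{LEI} hold for $v$.

It remains to check the initial condition. For $\varphi\in C_0^\infty(\R^3)$ we have $|\nabla S(\tau)\PP\varphi|\le C_\varphi(1+|x|)^{-4}$ uniformly in $\tau$. By Lemma \ref{mild} and \eqref{ev}, for $t\le1$,
$$\Big|\int\big(v^{(k)}(t)-S(t)u_0^{(k)}\big)\cdot\varphi\,dx\Big|\le C_\varphi\int_0^te_1(v^{(k)}(s))\,ds\le C_\varphi t^{2/q}.$$
Letting $k\to\infty$ and then $t\to0$ shows that $v(t)\to u_0$ in $\mathcal D'$. $\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{exist}.}
The fields
\begin{equation}\label{approx}
u_0^{(k)}=\sum_{|j|\le k}\PP\Delta_j\big(1_{B(0,k)}\Delta_ju_0\big)
\end{equation}
are solenoidal and belong to the Schwartz class. They are bounded in $X_q$ by \eqref{LP} and \eqref{synth}. They converge to $u_0$ by dominated convergence, since $\sum_j2^j\|\PP\Delta_j\varphi\|_{L_1}<\infty$ for Schwartz $\varphi$. Each of them generates a solution by \cite[Corollary 1.4]{BS} and Remark \ref{old}, and Theorem \ref{main}(ii) applies.

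If $u_0$ is minus one homogeneous, take instead $u_0^{(k)}=\int_{SO(3)}\eta_k(O)\,O^Tu_0(O\,\cdot)\,dO$, where $\eta_k\ge0$ is a smooth approximate identity on $SO(3)$. These fields are solenoidal, homogeneous and smooth away from the origin, and $u_0^{(k)}\stackrel*\rightharpoonup u_0$ in $X_q$. For such data Jia and \v Sver\'ak \cite{JS} constructed smooth self-similar solutions with $|\nabla^nv^{(k)}|\le C_{k,n}(|x|+\sqrt t)^{-1-n}$. They satisfy Definition \ref{def}, and their limit is self-similar. $\Box$

\section{Uniqueness}

Recall from \cite{BS} that a global weak $L^{3,\infty}$-solution is a solution obeying the local energy inequality for which $u=v-V$ has the following properties. It is weakly continuous in $L_2$, it belongs to the energy class on each $Q_T$, and
\begin{equation}\label{BSen}
\|u(t)\|_{L_2}^2+2\int_0^t\!\!\int|\nabla u|^2\le2\int_0^t\!\!\int(V\otimes v):\nabla u\qquad(t\ge0).
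\end{equation}

\noindent{\bf Proof of Theorem \ref{unique}(i).}
One inclusion is Remark \ref{old}. For the other, let $v$ be a global weak $X_q$-solution with $u_0\in L^{3,\infty}$, and let $u=v-V$. Fix $T$, and let $x_0=0$ and $R\ge1+\sqrt T$. Constants may now depend on $v$ and $T$, but not on $R$.

\emph{Step I. The initial data.} We have $\la V\ra_p<\infty$ for $2\le p\le\infty$. The proof of Lemma \ref{crude}, with $A=V$, $z=0$ and $\Gamma=0$, shows that $\la u\ra_2<\infty$. Thus $\la v\ra_2<\infty$ and $e_R(v(t))\le C$ on $]0,T[$. Lemmas \ref{energy} and \ref{flux} give $\int_0^T\|\nabla v\|_\phi^2dt<\infty$, and the same is true for $V$. So the essential lower limit of $t\|\nabla u(t)\|_\phi^2$ at $t=0$ is zero. Since $u=-\cL(v\otimes v)$, \eqref{poinc} and \eqref{low} with $\Lambda=\ell$ give
$$\|u(t)\|_\phi^2\le C\ell^2t\|\nabla u(t)\|_\phi^2+C\ell^{-4}\qquad(1\le\ell\le R/\sqrt t).$$
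Therefore the essential lower limit of $\|u(t)\|_\phi$ at $t=0$ is also zero.

\emph{Step II. Finite energy.} By \cite[Lemma 2.1 and Remark 2.2]{BS}, $u_0=\bar u_0+\tilde u_0$ with solenoidal $\bar u_0\in L_4\cap L^{3,\infty}$ and $\tilde u_0\in L_2$. Apply Lemma \ref{energy} with $z=S(t)\bar u_0$, $H=0$ and $\pi_z=0$. Here $e_R(w)\le C$, $\|z\|_{L_4}\le C$, $\|z\|_{L_\infty}^2\le Ct^{-3/4}$ and $R^{-1}\int\phi|z|^3\le CR^{-1/4}$. Multiplying \eqref{en} by $R$, and using Lemma \ref{flux} and Young's inequality, we get
$$\frac d{dt}\int\phi|w|^2+\int\phi|\nabla w|^2\le Ct^{-3/4}\int\phi|w|^2+C.$$
By Step I, the essential lower limit of $\int\phi|w|^2$ at $t=0$ is at most $\|\tilde u_0\|_{L_2}^2$. We apply Gronwall's lemma and let $R\to\infty$. This shows that $w$ is in the energy class and that $\|w(t)\|_{L_2}^2\le\|\tilde u_0\|_{L_2}^2+Ct^{1/4}$. Being continuous in $\mathcal D'$, $w$ is weakly continuous in $L_2$, and so $w(t)\to\tilde u_0$ strongly. Hence $u=w-S(t)\tilde u_0$ is in the energy class, is weakly continuous, and tends to $0$ in $L_2$ as $t\to0$.

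Finally, apply Lemma \ref{energy} with $z=V$, multiply by $R$ and let $R\to\infty$. The terms containing derivatives of $\phi$ tend to zero in $L_1(0,T)$, by Lemma \ref{flux} and because $u\in L_3(Q_T)$ and $V\in L_4(Q_T)$. Also $(V\otimes v):\nabla u\in L_1(Q_T)$, see \cite[Lemma 3.1]{BS}. This gives \eqref{BSen}. $\Box$

\medskip
We shall need the $\eps$-regularity theorem of \cite{CKN} in the form of \cite[Lemma 2.2]{ESS}. There are absolute constants $\eps_*$ and $c_n$ with the following property. If a suitable weak solution satisfies
\begin{equation}\label{CKN}
\frac1{r^2}\int_{t_0-r^2}^{t_0}\int_{B(x_0,r)}\big(|v|^3+|\pi|^{3/2}\big)dxdt<\eps_*,
\end{equation}
then each $\nabla^nv$, $n\ge0$, is continuous and bounded by $c_nr^{-1-n}$ on $B(x_0,r/2)\times]t_0-r^2/4,t_0[$.

\begin{lemma}\label{point}
Let $v^{(k)}\to v$ as in the proof of Theorem \ref{main}(ii). Suppose that $v$ satisfies \eqref{CKN} with $x_0=0$ and $t_0=1+r^2/8$ for some $r<1$. Then $v^{(k)}$ is continuous near $(0,1)$ for large $k$, and $v^{(k)}(0,1)\to v(0,1)$.
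\end{lemma}
\begin{proof}
By the convergence in $L_{3,\rm loc}$ and by \eqref{pconv}, $v^{(k)}$ satisfies \eqref{CKN} for large $k$. So the functions $v^{(k)}(\cdot,1)$ are uniformly bounded and uniformly Lipschitz on $B(0,r/2)$. They converge to $v(\cdot,1)$ as distributions, hence uniformly.
\end{proof}

\noindent{\bf Proof of Theorem \ref{unique}(ii).}
Here we take $T=\infty$ in $\la\cdot\ra_p$. Let $0<\eta<1$. We claim that $\la v\ra_\infty\le\eta$ for all solutions whose data are small enough. Otherwise, after scaling and translation, there are solutions $v^{(k)}$ with $\|u_0^{(k)}\|_{X_q}\to0$ for which $(0,1)$ is a Lebesgue point and $|v^{(k)}(0,1)|>\eta$. A subsequence converges to a solution with zero data. This solution vanishes by part (i) and \eqref{BSen}, which contradicts Lemma \ref{point}.

Let $v$ and $\tilde v$ be two solutions with the same small data. By the claim, \eqref{N2} and Theorem \ref{main}(i), both $\la v\ra_q$ and $\la\tilde v\ra_q$ are finite. Lemma \ref{mild} and \eqref{L} give $\la v-\tilde v\ra_q\le C(q)\eta\la v-\tilde v\ra_q$. For small $\eta$ this forces $v=\tilde v$. $\Box$

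\section{Regularity}

\noindent{\bf Proof of Theorem \ref{plane}.}
Call a field on $\R^3$ planar if it does not depend on $x_3$ and its third component is zero. We regard $u_0$ as a planar element of $X_q$. In \eqref{approx}, replace the ball by the cylinder $\{x_1^2+x_2^2<k^2\}$. The resulting data are planar Schwartz fields on $\R^2$, and they converge weakly-$*$ to $u_0$ in $X_q$. The classical two-dimensional solutions with these data satisfy $[v^{(k)}(t)]_2^2\le2\|u_0^{(k)}\|_{L_2(\R^2)}^2$, so they are global weak $X_q$-solutions. Theorem \ref{main} yields a planar global weak $X_q$-solution with data $u_0$.

Any planar global weak $X_q$-solution belongs to $L_{4,\rm loc}(\R^2\times]0,\infty[)$, by Ladyzhenskaya's inequality. Its pressure does not depend on $x_3$, and lies in $L_{2,\rm loc}$ by the decomposition used in Lemma \ref{flux}. Let $P_r$ be the projection of the cylinder in \eqref{CKN} to $\R^2\times\R$. By H\"older's inequality, the left-hand side of \eqref{CKN} is at most
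$$C\big(\|v\|_{L_4(P_r)}^3+\|\pi\|_{L_2(P_r)}^{3/2}\big),$$
which tends to zero as the cylinder shrinks to a point. So every planar solution is continuous in $Q_\infty$ and satisfies the hypothesis of Lemma \ref{point}.

Suppose that $\sqrt t|v|$ were not uniformly bounded over all planar solutions with data of norm at most $M$. After scaling and translation, we would have such solutions with $|v^{(k)}(0,1)|\to\infty$. By Theorem \ref{main}(ii) and the weak-$*$ compactness of bounded sets of data, a subsequence converges to a planar solution. This contradicts Lemma \ref{point}.

Hence $\sqrt t|v|\le C(q,M)$, and consequently
$$2t^{\frac q2-1}\|v(t)\|_{L_q(\R^2)}^q\le C(q,M)\,\cN_\infty(v)\le C(q,M).$$
By Lemma \ref{mild}, $v$ is a bounded mild solution for $t\ge\delta>0$, and is therefore smooth. $\Box$

\end{document}
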